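\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bomc}{\mathrm{BOMC}}
\newcommand{\opt}{\mathrm{OPT}}

\title{\bf\boldmath Best-of-Many Christofides Does Not Reach $\frac32$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best-of-many Christofides algorithm for the metric $s$-$t$-path TSP decomposes an optimum LP solution into spanning trees, corrects the parities of each tree, and returns the cheapest result. Its approximation ratio is at most $\frac85$. Reassembling the trees lowers this guarantee to $1.599$ (Vygen) and $1.566$ (Gottschalk and Vygen). It has been open whether the true ratio of these algorithms is $\frac32$.

We show that it is not. The ratio is at least $\frac{37}{24}>1.541$, with or without Vygen's reassembling step, and at least $\frac{23}{15}>1.533$ for decompositions with the Gottschalk--Vygen property. Both bounds hold on instances with a unique LP optimum, and both exceed the guarantee $1.5273$ that is known if lonely edges may be deleted from the trees. For $T$-tours we prove that even with this deletion the ratio is at least $\frac{68}{45}>1.511$.

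\medskip\noindent
{\bf keywords:} traveling salesman problem, $s$-$t$-path TSP, $T$-tour, spanning tree, lower bound
\end{abstract}

\section{Introduction}

A long series of approximation algorithms for the $s$-$t$-path TSP follows one plan: write an LP solution as a convex combination of spanning trees, and add a cheapest parity correction to each tree. The analyses have become more and more refined, but none has reached the ratio $\frac32$ of Christofides' [1976] algorithm for closed tours. It was not known whether the analyses or the algorithms are to blame.

Vygen [2016] gave an example on which one method of analysis cannot beat $\frac85$, and noted that no lower bound above $\frac32$ was known for the algorithm itself. Gottschalk and Vygen [2018] left open whether the ratio is $\frac32$ for their convex combinations, or even for arbitrary ones. We answer both questions in the negative.

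\subsection{The \boldmath{$s$-$t$}-path TSP}

An instance consists of a set $V$ of $n$ cities, two distinct cities $s$ and $t$, and symmetric distances $c\ge0$ that obey the triangle inequality. An \emph{$\{s,t\}$-tour} is a connected multigraph on $V$ whose odd-degree vertices are $s$ and $t$. We write $\opt$ for the minimum cost of an $\{s,t\}$-tour. By shortcutting, this is also the minimum cost of a Hamiltonian $s$-$t$-path. Replacing $\{s,t\}$ by any set $T$ of even cardinality gives \emph{$T$-tours}.

\subsection{Previous approximation algorithms}

Christofides' algorithm has ratio exactly $\frac53$ for paths (Hoogeveen [1991]). An, Kleinberg and Shmoys [2015] introduced best-of-many Christofides and proved the guarantee $\frac{1+\sqrt5}{2}$. Cheriyan, Friggstad and Gao [2015] extended the algorithm to $T$-tours, and Seb\H{o} [2013] proved the guarantee $\frac85$ for all $T$. By exchanging edges between the trees, Vygen [2016] obtained $1.599$ for paths, and Gottschalk and Vygen [2018] obtained $1.566$.

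Seb\H{o} and van Zuylen [2019] reached $\frac32+\frac1{34}$ by also deleting certain \emph{lonely} edges before parity correction. Traub and Vygen [2019b] and Zhong [2020] improved the analysis of that algorithm to $1.5273$. With lonely edge deletion, Traub [2020] obtained $\frac{11}7$ for $T$-tours.

Dynamic programming gives better ratios for paths: $\frac32+\epsilon$ (Traub and Vygen [2019a]), $\frac32$ (Zenklusen [2019]), and slightly less than $\frac32$ (Traub, Vygen and Zenklusen [2022], combined with Karlin, Klein and Oveis Gharan [2021]). These results do not extend to sets $T$ of unbounded size.

Lower bounds for algorithms that take trees from the LP are scarce. For closed tours, Jin, Klein and Williamson [2024] proved the lower bound $\frac{11}8$ for the maximum entropy distribution. For paths, we know of no earlier lower bound above $\frac32$.

\subsection{Notation}

Let $E=\binom V2$. For $U\subseteq V$, the sets $\delta(U)$ and $E[U]$ consist of the edges with exactly one and with two endpoints in $U$. We write $x(F)=\sum_{e\in F}x_e$ and $c(x)=\sum_e c(e)x_e$, and $\chi^F$ is the incidence vector of $F$. Spanning trees are identified with their edge sets.

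For a spanning tree $S$, let $T_S$ be the symmetric difference of $\{s,t\}$ and the set of odd-degree vertices of $S$. A \emph{$T_S$-join} is an edge set whose odd-degree vertices are those in $T_S$, and $\tau(S)$ is the minimum cost of such a set. Every $T_S$-join meets every \emph{$T_S$-cut}, that is, every cut $\delta(U)$ with $|U\cap T_S|$ odd. Summing degrees shows that
\begin{equation}\label{parity}
\delta(U)\text{ is a $T_S$-cut}\iff |S\cap\delta(U)|+|U\cap\{s,t\}|\text{ is odd.}
\end{equation}

\subsection{Best-of-many Christofides}

The algorithm computes an optimum solution $x^*$ of
\begin{equation}\label{lp}
\begin{array}{lrcll}
\min\ c(x)\\
\text{subject to}& x(\delta(U))&\ge&2&(\emptyset\ne U\subset V,\ |U\cap\{s,t\}|\text{ even})\\
& x(\delta(U))&\ge&1&(\emptyset\ne U\subset V,\ |U\cap\{s,t\}|\text{ odd})\\
& x(\delta(v))&=&2&(v\in V\setminus\{s,t\})\\
& x(\delta(v))&=&1&(v\in\{s,t\})\\
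& x&\ge&0
\end{array}
\end{equation}
and a \emph{distribution for $x^*$}, by which we mean a probability distribution $p$ on spanning trees with $x^*=\sum_Sp_S\chi^S$. It returns an $\{s,t\}$-tour of cost
\[
\bomc(p)\ :=\ \min\{c(S)+\tau(S):p_S>0\}.
\]
Any distribution for $x^*$ is allowed, so the approximation ratio is the worst case over instances and distributions.

\subsection{Narrow cuts and reassembling}\label{secnarrow}

A cut $C$ is \emph{narrow} if $x^*(C)<2$. Narrow cuts separate $s$ from $t$, and their sides containing $s$ form a chain under inclusion (An, Kleinberg and Shmoys [2015]).

The reassembling step of Vygen [2016] exchanges edges only between trees of the types he calls 011, 110, 021 and 120. By definition, a tree of such a type has an edge that lies in two narrow cuts. So the step changes nothing if $x^*$ is \emph{separated}, which means that no edge of its support lies in two narrow cuts.

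A distribution is \emph{layered} if its trees can be ordered $S_1,S_2,\dots$ so that for every narrow cut $C$ there is a $k$ with
\[
p_{S_1}+\dots+p_{S_k}\ \ge\ 2-x^*(C)\qquad\text{and}\qquad |S_j\cap C|=1\quad(j=1,\dots,k).
\]
Gottschalk and Vygen [2018] showed that a layered distribution always exists, and derived their guarantee from this property.

\subsection{Two basic tools}

The first tool is standard. It reduces LP feasibility to counting degrees.

\begin{lemma}\label{feasible}
A convex combination $x$ of spanning trees that satisfies the degree equations of \eqref{lp} is feasible for \eqref{lp}.
\end{lemma}

\begin{proof}
Every cut has value at least $1$. For $\emptyset\ne U\subseteq V\setminus\{s,t\}$ we have $x(E[U])\le|U|-1$, and thus $x(\delta(U))=2|U|-2x(E[U])\ge2$. The sets containing both $s$ and $t$ are the complements of these sets.
\end{proof}

We start from shortest-path metrics of graphs $G$ with nonnegative edge lengths. A \emph{packing} is a family of cuts with nonnegative weights such that, for each edge of $G$, the cuts containing it have total weight at most its length. Its \emph{value} is the sum of all weights. A path meets every cut that separates its ends, so the cuts containing any $e\in E$ have total weight at most $c(e)$. This gives the second tool.

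\begin{lemma}\label{packing}
Consider a packing of value $\omega$. If its cuts are $T_S$-cuts, then $\tau(S)\ge\omega$. If none of its cuts separates $s$ from $t$, then $c(x)\ge2\omega$ for every feasible solution $x$ of \eqref{lp}.\qed
\end{lemma}

\subsection{New approach}

To exceed $\frac32$, parity correction must cost more than $\frac12c(x^*)$ on average. This can happen only for a tree with an even number of edges in some narrow cut. But every narrow cut also forces a fraction of the trees to cross it just once, and those trees tend to be cheap to correct. The task is to make sure that they save nothing.

All the cost in our instances lies in small gadgets called \emph{legs}. A leg contributes $4$ to the LP value. Depending on the tree, it contributes to a packing of $T_S$-cuts in one of two ways. Either it contributes $2$, or it contributes only $1$ but leaves its long edges free for narrow cuts. We use three legs for every two narrow cuts. A tree that crosses these two cuts once pays $3\cdot2=6$ for parity correction, exactly half the LP value of the three legs. A tree that crosses them twice pays $3\cdot1+2\cdot2=7$. The two cases are equally likely, and $(12+6.5)/12=\frac{37}{24}$.

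Section~\ref{secdist} describes the instances and the trees, and Section~\ref{seccost} bounds their cost. In Section~\ref{secmain} we make the LP optimum unique and obtain the main result, Theorem~\ref{main}. Section~\ref{secT} deals with $T$-tours.

\section{A bad distribution}\label{secdist}

\subsection{The graph}

Fix $N\ge2$. A \emph{block} has \emph{hubs} $H_0,\dots,H_{2N}$, each a triangle with edges of length $0$. There are two legs at each odd $i$, and one leg at each even $i$ with $0<i<2N$. So a block has $M:=3N-1$ legs. A \emph{leg at $i$} consists of a \emph{knee} $u$ and a \emph{foot} $v$, and has the following edges (see Figure~\ref{figblock}):
\begin{itemize}
\item the edge $\{u,v\}$, of length $1$;
\item edges of length $1$ from $u$ to all vertices of $H_i$;
\item edges of length $2$ from $v$ to all vertices of $H_{i-1}$ and $H_{i+1}$.
\end{itemize}
The block also contains all edges between $H_0$ and $H_1$ and all edges between $H_{2N-1}$ and $H_{2N}$, with length $0$.

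The graph $G$ consists of $s$, four blocks, and $t$, arranged from left to right. We add \emph{junction edges} of length $0$: all edges between $s$ and the first hub, between the last hub of a block and the first hub of the next, and between the last hub and $t$. Let $c$ be the shortest-path metric of $G$.

The \emph{cell} $V_i$ of a block consists of $H_i$ and the legs at $i$. For $0\le i<2N$, let $C_i$ be the cut between $V_i$ and $V_{i+1}$; one of its sides is $V_i$ together with everything further left. The five analogous cuts at the ends of the blocks are the \emph{junction cuts}. Every edge of $G$ lies in at most one of all these cuts.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,xscale=1.3,
 hub/.style={rectangle,draw,fill=gray!30,minimum size=12},
 pt/.style={circle,draw,fill=white,inner sep=2}]
\foreach \i in {0,...,4}{\node[hub] (h\i) at (2*\i,0) {};
 \node at (2*\i,-0.55) {$H_\i$};}
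\foreach \name/\x/\own/\lft/\rgt in
 {a/1.7/1/0/2,b/2.3/1/0/2,c/4/2/1/3,d/5.7/3/2/4,e/6.3/3/2/4}{
 \node[pt] (u\name) at (\x,1.1) {};
 \node[pt] (v\name) at (\x,2.4) {};
 \draw (h\own)--(u\name)--(v\name);
 \draw[blue,thin] (h\lft)--(v\name)--(h\rgt);}
\draw[dashed] (h0)--(h1);
\draw[dashed] (h3)--(h4);
\foreach \i in {0,...,3}{\draw[gray,dotted] (2*\i+1,-0.3)--(2*\i+1,2.7);
 \node[gray] at (2*\i+1,3) {$C_\i$};}
\node at (8,2.4) {\small feet};
\node at (8,1.1) {\small knees};
\end{tikzpicture}
\caption{A block for $N=2$, with each hub drawn as a square. Dashed edges have length $0$, solid black edges have length $1$, and blue edges have length $2$.}\label{figblock}
\end{figure}

\subsection{Four types of trees}

We define four spanning trees of a block, of types A, B, L and R. Each contains the edge $\{u,v\}$ of every leg. A leg at $i$ is in \emph{state} $(g,\sigma)$ if its knee has $g$ edges to $H_i$ and its foot has one edge to each neighboring hub named by $\sigma\in\{\text{none},\text{left},\text{right},\text{both}\}$. The upper part of Table~\ref{tab} lists the states and the numbers of edges between hubs.

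Inside each hub we take two edges, with the following exceptions.
\begin{itemize}
\item If a knee has three edges to the hub, we take no edge.
\item If a knee has two edges to the hub, we take one edge, incident to the third vertex.
\item In type L, the edge from $H_{2N-1}$ to $H_{2N}$ ends in a leaf. Inside $H_{2N}$ we take only the edge between the other two vertices. In type R we treat $H_0$ in the same way.
\end{itemize}

These are indeed spanning trees. In types A and B, each cell induces a tree, and each $C_i$ contains exactly one edge. In types L and R, the feet of the first legs link the even hubs in a row, and the knees of these legs attach the odd hubs. Every other leg, and the exceptional leaf, is attached by a single edge. Here each $C_i$ contains exactly two edges.

Given a type for each block, we obtain a spanning tree of $G$ by adding one edge from each junction cut, avoiding the exceptional leaves.

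\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.15}
\begin{tabular}{|l||c|c|c|c|}\hline
type & A & B & L & R\\\hline\hline
first leg at odd $i$ & (1,\,both) & (1,\,none) & (2,\,both) & (2,\,both)\\
second leg at odd $i$ & (1,\,none) & (1,\,none) & (0,\,left) & (0,\,right)\\
leg at even $i$ & (1,\,none) & (3,\,both) & (0,\,left) & (0,\,right)\\
edges from $H_0$ to $H_1$ & 0 & 1 & 0 & 1\\
edges from $H_{2N-1}$ to $H_{2N}$ & 0 & 1 & 1 & 0\\\hline\hline
two knees at odd $i$ & 4 & 4 & 4 & 4\\
two feet at odd $i$ & 4 & 2 & 5 & 5\\
knee at even $i$ & 2 & 4 & 1 & 1\\
foot at even $i$ & 1 & 3 & 2 & 2\\
$H_i$, $i$ odd & 6 & 8 & 5 & 5\\
$H_i$, $i$ even, $0<i<2N$ & 7 & 3 & 7 & 7\\
$H_0$ & 6 & 6 & 7 & 5\\
$H_{2N}$ & 6 & 6 & 5 & 7\\\hline
\end{tabular}
\caption{Upper part: definition of the four types. Lower part: the resulting sum of degrees in each group of vertices, including junction edges.}\label{tab}
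\end{table}

\subsection{The LP solution}

Define a distribution $p$ as follows. Assign a uniformly random cyclic shift of $(\mathrm A,\mathrm B,\mathrm L,\mathrm R)$ to the four blocks. Then \emph{symmetrize} the resulting tree: independently and uniformly permute the three vertices of each hub, and the two legs of each odd cell. These permutations are automorphisms of $G$ that preserve all lengths and all cells. Let $x^*:=\sum_Sp_S\chi^S$.

\begin{lemma}\label{optimal}
The vector $x^*$ is an optimum solution of \eqref{lp}, and $c(x^*)=\opt=16M=48N-16$.
\end{lemma}

\begin{proof}
Each block has each type with probability $\frac14$. In every row of the lower part of Table~\ref{tab}, the average entry is twice the size of the group. After symmetrizing, all vertices of a group have the same expected degree, which is therefore $2$. The vertices $s$ and $t$ are always leaves. So $x^*$ is feasible by Lemma~\ref{feasible}.

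For each of the $4M$ legs, with knee $u$ and foot $v$, give weight $1$ to $\delta(v)$ and to $\delta(\{u,v\})$. The length of each edge of $G$ equals the number of these cuts that contain it. Thus they form a packing, and $c$ agrees with the edge lengths on $G$. By Lemma~\ref{packing}, the LP value is at least $16M$. Since $x^*_{\{u,v\}}=1$, each of these $8M$ cuts has $x^*$-value $2$. Hence $c(x^*)=16M$.

To get a tour, walk in each block from $H_i$ through a leg at $i$ to $H_{i+1}$, for $i=1,\dots,2N-1$. Visit each remaining leg by going from its hub to its foot and back. Every leg costs $4$, and the rest of the walk uses only edges of length $0$.
\end{proof}

\begin{lemma}\label{narrow}
The narrow cuts of $x^*$ are the junction cuts, with value $1$, and the cuts $C_i$ of the four blocks, with value $\frac32$. In particular, $x^*$ is separated.
\end{lemma}

\begin{proof}
The values follow from the numbers of tree edges in these cuts. Since narrow cuts form a chain, any other narrow cut $C$ splits a single cell $V_i$, and has everything left of $V_i$ on one side and everything right of $V_i$ on the other. For each vertex of $V_i$, the cut $C$ then contains all its edges to the left or all its edges to the right.

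Let $0<i<2N$. By Table~\ref{tab}, each vertex of $V_i$ has the same $x^*$-value to the left as to the right. So the edges leaving $V_i$ contribute exactly $\frac32$ to $x^*(C)$. The edges inside $V_i$ contribute at least $\frac12$, because $V_i$ is connected in types A and B.

Let $i\in\{0,2N\}$, so $V_i=H_i$. Each of the three vertices has value $\frac13$ in one direction and $\frac12$ in the other. So the edges leaving $V_i$ contribute at least $1$. Each edge of the triangle has value $\frac13\cdot\frac{2+2+2+1}{4}=\frac7{12}$, and $C$ contains two of them.

In both cases $x^*(C)\ge2$, a contradiction.
\end{proof}

\section{The cost of parity correction}\label{seccost}

\subsection{Two packings}

\begin{lemma}\label{cost}
Let $S$ be a spanning tree of $G$ composed of the four types, possibly symmetrized. Then $c(S)+\tau(S)$ is at least the sum over the blocks of
\[
16N-4\ \text{ for type A},\qquad 18N-10\ \text{ for type B},\qquad 20N-8\ \text{ for types L and R}.
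\]
\end{lemma}

\begin{proof}
We add up the lengths of the knee--foot, knee--hub and foot--hub edges of $S$ in a block:
\[
\begin{array}{lll}
\text{type A:}& M+M+4N&=\ 10N-2,\\
\text{type B:}& M+\bigl(2N+3(N-1)\bigr)+4(N-1)&=\ 12N-8,\\
\text{types L, R:}& M+2N+2\bigl(3N+(N-1)\bigr)&=\ 13N-3.
\end{array}
\]

Suppose the block has type A or B. Then every knee $u$ has an odd number of edges to hubs, and every foot $v$ has an even number. By \eqref{parity}, both $\delta(v)$ and $\delta(\{u,v\})$ are $T_S$-cuts. With weight $1$ each, they form a packing of value $2M=6N-2$.

Suppose the block has type L or R. Then every knee $u$ has degree $1$ or $3$, so $\delta(u)$ is a $T_S$-cut; give it weight $1$. Every $C_i$ separates $s$ from $t$ and contains two edges of $S$, so it is a $T_S$-cut as well; give weight $2$ to $C_1,\dots,C_{2N-2}$. In $G$, the cuts $\delta(u)$ are pairwise disjoint and contain only edges of length $1$. The cuts $C_1,\dots,C_{2N-2}$ are pairwise disjoint and contain only edges of length $2$. So we have a packing of value $M+2(2N-2)=7N-5$.

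The cuts chosen for a block contain no edge of $G$ outside that block. Hence the union of the four packings is a packing, and Lemma~\ref{packing} gives the claim.
\end{proof}

Every tree in the support of $p$ has one block of each type. Therefore
\begin{equation}\label{ratioone}
\frac{\bomc(p)}{\opt}\ \ge\ \frac{74N-30}{48N-16}.
\end{equation}

\subsection{A layered distribution}\label{seclayered}

The distribution $p$ is not layered. To make it so, we have to collect types A and B in the same trees, which makes these trees cheaper than the others. One additional vertex restores the balance.

Add a vertex $z$ to the cell $V_0$ of the first block, with edges of length $\rho:=6N-2$ to the three vertices of its hub $H_0$. Assign to the blocks one of the sequences
\[
(\mathrm A,\mathrm B,\mathrm A,\mathrm B),\quad(\mathrm B,\mathrm A,\mathrm B,\mathrm A),\quad(\mathrm L,\mathrm L,\mathrm L,\mathrm L),\quad(\mathrm R,\mathrm R,\mathrm R,\mathrm R),
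\]
each with probability $\frac14$. In the first two cases, replace the two edges inside this hub $H_0$ by the three edges at $z$. In the other two cases, attach $z$ as a leaf. Then symmetrize. Call the resulting distribution $\bar p$, and let $\bar x:=\sum_S\bar p_S\chi^S$.

\begin{lemma}\label{layered}
In the enlarged instance, $\bar x$ is an optimum LP solution with $c(\bar x)=\opt$, and its narrow cuts are as in Lemma~\ref{narrow}. The distribution $\bar p$ is layered, and
\begin{equation}\label{ratiotwo}
\frac{\bomc(\bar p)}{\opt}\ \ge\ \frac{92N-36}{60N-20}.
\end{equation}
\end{lemma}

\begin{proof}
Each block still has each type with probability $\frac14$. With probability $\frac12$, the vertex $z$ has degree $3$ and the degree sum of its hub drops by $1$. Otherwise $z$ has degree $1$ and this sum grows by $1$. So $\bar x$ is feasible by Lemma~\ref{feasible}. In the proof of Lemma~\ref{optimal}, add $\delta(z)$ with weight $\rho$ to the packing, and add a round trip to $z$ to the tour. This shows that $\bar x$ is optimum and that $c(\bar x)=\opt=16M+2\rho=60N-20$.

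In the proof of Lemma~\ref{narrow}, only the cell $H_0\cup\{z\}$ needs a new argument. The edges leaving it still contribute at least $1$. Each edge of the triangle now has value $\frac14$, and each edge at $z$ has value $\frac23$. So the edges inside the cell contribute at least $2\cdot\frac14+\frac23>1$ if the triangle is split, and $2$ otherwise. Hence no new narrow cut arises.

The trees of the first two sequences have total probability $\frac12$ and one edge in every narrow cut. All trees have one edge in every junction cut. So $\bar p$ is layered.

Finally, $\delta(z)$ is always a $T_S$-cut and can be added with weight $\rho$ to the packing of Lemma~\ref{cost}. Thus $c(S)+\tau(S)$ is at least $68N-28+4\rho$ for the first two sequences, and at least $80N-32+2\rho$ for the other two. Both numbers equal $92N-36$.
\end{proof}

\section{Lower bounds on the approximation ratio}\label{secmain}

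\subsection{Making the LP optimum unique}

So far the LP also has an integral optimum, which a solver might return. We now rule this out. We replace vertices by circuits of 1-edges and fractional edges, an idea that Carr and Vempala [2004] used to construct vertices of the subtour polytope.

\begin{lemma}\label{unique}
Let $(x,q)$ be $(x^*,p)$ or $(\bar x,\bar p)$, on the corresponding instance, and let $\eta>0$. There is an instance $(V',s,t,c')$ with a unique LP optimum $x'$, and a distribution $q'$ for $x'$, such that
\[
\opt\le c'(x')\le\opt'\le\opt+\eta\qquad\text{and}\qquad\bomc(q')\ge\bomc(q),
\]
where $\opt'$ and $\bomc(q')$ refer to $c'$. Moreover, $x'$ is separated, and $q'$ is layered if $q$ is.
\end{lemma}

\begin{proof}
\emph{The vector $x'$.} Choose an integer $K\ge6$ such that $Kx_e$ is an even integer for all $e$. Take $Kx_e$ copies of each edge $e$ inside $V\setminus\{s,t\}$. The resulting multigraph has even degrees. It is connected, because $s$ and $t$ are leaves in all our trees. Fix an Euler tour of it.

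We replace each $v\in V\setminus\{s,t\}$ by a set $R_v$ that consists of \emph{pairs} of new vertices. Each pair has a weight $a$.
\begin{itemize}
\item For each passage of the Euler tour through $v$, create a pair of weight $a=\frac1K$. One of its vertices becomes the endpoint of the arriving edge copy, and the other becomes the endpoint of the departing copy.
\item If $v$ is adjacent to $s$ or $t$ in the support of $x$, then it has exactly one such edge, of value $\frac13$. Create a pair of weight $a=\frac16$, and two copies of this edge that end in the two vertices of the pair.
\end{itemize}
The weights of the pairs in $R_v$ sum to $\frac12x(\delta(v))=1$. Arrange $R_v$ as a circuit, called a \emph{ring}, in which the two vertices of each pair are adjacent. For a pair of weight $a$, set $x'=1-a$ on the edge inside the pair, and $x'=a$ on the two edge copies at its vertices. Set $x'=1$ on the ring edges between consecutive pairs, and $x'=0$ on all other edges. Then $x'$ satisfies the degree equations.

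\emph{The distribution $q'$.} Sample $S$ from $q$, and replace each edge of $S$ by a uniformly random one of its copies. In each ring, choose one pair with probability equal to its weight, and take all ring edges except the one inside that pair. The result is a spanning tree $S'$, and the expectation of $\chi^{S'}$ is $x'$. So $x'$ is feasible by Lemma~\ref{feasible}.

\emph{The vector $x'$ is a vertex.} Let $y$ be feasible and satisfy with equality every constraint that is tight for $x'$. Then $y$ vanishes outside the support of $x'$, and $y(\delta(R_v))=2$ for all rings. Also $y_e=1$ whenever $x'_e=1$, because the cut around the two endpoints of $e$ is tight. The degree equations at a pair now show that its two edge copies have equal $y$-values. Following the Euler tour, we see that all copies on this tour have the same value. A ring with no edge to $s$ or $t$ is incident to $2K$ of them, so this value is $\frac1K$. The equation $y(\delta(R_v))=2$ then determines the edges from $R_v$ to $s$ or $t$, and the degree equations determine the edges inside the pairs. Hence $y=x'$.

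\emph{The distances.} Let $\hat c$ be the distance function obtained by placing all of $R_v$ at the position of $v$. Replace each vertex by its ring in the packing that proved $x$ optimum. This shows that $x'$ minimizes $\hat c$ over \eqref{lp}, with $\hat c(x')=c(x)=\opt$.

As a vertex, $x'$ is the unique minimizer of some linear objective $d$. All feasible solutions have the same sum of entries, so we may scale and shift $d$ to have all coefficients in $[1,2]$. Then $d$ is a metric. So is $c':=\hat c+\frac{\eta}{2|V'|}d$, and $x'$ is its unique LP optimum. We have $\opt\le c'(x')\le\opt'$. Expanding the vertices of an optimum Hamiltonian path into their rings gives $\opt'\le\opt+\eta$.

Contracting the rings turns $S'$ into $S$, and turns any $T_{S'}$-join into an edge multiset with odd-degree set $T_S$. As $c'\ge\hat c$, we get $\bomc(q')\ge\bomc(q)$.

\emph{The narrow cuts.} A ring contributes at least $2\cdot\frac56$ to any cut that splits it. So a narrow cut of $x'$ splits at most one ring. Suppose it splits $R_v$, and let $U\subseteq V\setminus\{v\}$ correspond to the rest of the side containing $s$. The edges not incident to $R_v$ contribute
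\[
\tfrac12\bigl(x(\delta(U))+x(\delta(U\cup\{v\}))-2\bigr).
\]
Every cell has at least three vertices, so $\delta(U)$ and $\delta(U\cup\{v\})$ are not both narrow for $x$. The displayed number is thus at least $\frac12$, and the cut has value at least $\frac53+\frac12>2$, a contradiction.

Hence the narrow cuts of $x'$ are exactly the expansions of those of $x$. They have the same values, and $S'$ has as many edges in each as $S$. The last two assertions follow.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{main}
Let $\epsilon>0$. Each of the following holds for some instance of the metric $s$-$t$-path TSP whose LP optimum $x^*$ is unique, is separated, and satisfies $\opt\le(1+\epsilon)c(x^*)$.
\begin{itemize}
\item[\rm(a)] There is a distribution $p$ for $x^*$ with $\bomc(p)\ge(\frac{37}{24}-\epsilon)\opt$.
\item[\rm(b)] There is a layered distribution $p$ for $x^*$ with $\bomc(p)\ge(\frac{23}{15}-\epsilon)\opt$.
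\end{itemize}
In both cases $p$ can be chosen with fewer than $n^2$ trees. In particular, best-of-many Christofides has approximation ratio at least $\frac{37}{24}$, with or without the reassembling step of Vygen {\rm[2016]}.
\end{theorem}

\begin{proof}
The right-hand sides of \eqref{ratioone} and \eqref{ratiotwo} tend to $\frac{37}{24}$ and $\frac{23}{15}$. Choose $N$ large, and apply Lemma~\ref{unique} with $\eta$ small.

By Carath\'eodory's theorem, $x^*$ is a convex combination of fewer than $n^2$ trees from the support. Passing to these cannot decrease $\bomc$. In case (b), the trees with one edge in every narrow cut keep total probability $\frac12$, because all other trees have two edges in every cut of value $\frac32$. So the distribution remains layered. The last assertion follows because $x^*$ is separated; see Section~\ref{secnarrow}.
\end{proof}

\subsection{Shortcutting}

Like the earlier analyses, we measure the cost of the $\{s,t\}$-tour. The bounds also survive the usual final step, which keeps an arbitrary occurrence of each city on an Eulerian walk.

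To see this, add to a tree $S'$ from Lemma~\ref{unique} a minimum cost perfect matching on $T_{S'}$, and take any Eulerian $s$-$t$-walk. Call a maximal subwalk inside one ring a \emph{stay}. Each stay is entered by one edge and left by another. Each vertex is incident to at most two edges that leave its ring, one from $S'$ and one from the matching. By Hall's theorem, we can choose distinct vertices to represent the stays. If we keep these occurrences, shortcutting does not reduce the $\hat c$-length, which is at least $\bomc(q)$.

\section{Lonely edge deletion for \boldmath{$T$}-tours}\label{secT}

For general $T$, the algorithms of Seb\H{o} [2013] and Traub [2020] use the following LP. Minimize $c(x)$ over $x\ge0$, subject to $x(\delta(U))\ge2$ for all $\emptyset\ne U\subset V$ with $|U\cap T|$ even, and $x(\delta(\mathcal W))\ge|\mathcal W|-1$ for all partitions $\mathcal W$ of $V$. Here $\delta(\mathcal W)$ is the set of edges between different parts. For an optimum solution $x^*$, they take any distribution $p$ with $x^*\ge\sum_Sp_S\chi^S$.

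We now define $T_S$ with $T$ in place of $\{s,t\}$; then \eqref{parity} holds with the same replacement. An edge $e\in S$ is \emph{lonely} if $S\cap C=\{e\}$ for some narrow cut $C$. Every tour considered by Traub's algorithm contains all non-lonely edges of some tree $S$ with $p_S>0$.

\begin{theorem}\label{ttours}
For every $\epsilon>0$ there is a metric $T$-tour instance, with an optimum LP solution $x^*$ and a distribution $p$ as above, such that the following holds. If $p_S>0$, then every $T$-tour that contains all non-lonely edges of $S$ costs at least $(\frac{68}{45}-\epsilon)\opt$.
\end{theorem}

\begin{proof}
Let $m$ be a large odd number. A block now has $5m$ disjoint paths, each with $2m$ edges of length $\frac1{2m}$. The ends of a path are its \emph{head} and its \emph{tail}; these are the vertices in $T$. The block also has a set $X$ of $2m$ vertices adjacent to all heads, and a set $Y$ of $3m$ vertices adjacent to all tails. These edges have length $1$. Set $x^*=1$ on the path edges and $x^*=\frac2{5m}$ on the others.

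Let $G$ consist of three blocks, glued at one vertex of their sets $Y$, and let $c$ be its shortest-path metric. Each cut of a block is also a cut of $G$, with the same parity with respect to $T$. Each cut of $G$ is a union of cuts of blocks.

\emph{Narrow cuts.} Consider a cut of a block with value less than $2$. It splits neither $X$ nor $Y$, since it would otherwise contain an edge at every head or at every tail. The edges from a head to $X$ have total value $\frac45$, and those from a tail to $Y$ have total value $\frac65$. If $X$ and $Y$ were on different sides, each of the $5m$ paths would account for at least $\frac45$. So they are on the same side.

A path that meets the other side accounts for $\frac95$ if it does so in a proper subpath containing the head, and for at least $2$ otherwise. So the narrow cuts of $G$ are exactly the cuts around proper subpaths that contain a head. Each such subpath contains one vertex of $T$. Hence $x^*$ satisfies the cut constraints. The partition constraints will follow from $x^*\ge\sum_Sp_S\chi^S$.

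\emph{Optimality.} In each block, give weight $1$ to the cut around each vertex of $X\cup Y$. Give weight $\frac1{2m}$ to the cuts around the first, third, \dots, $(2m-1)$st inner vertex of each path. This covers each edge of $G$ exactly by its length, and all these cuts are tight constraints of $x^*$. So no feasible solution is cheaper than $x^*$.

For a $T$-tour of a block, take all paths, a circuit alternating between $X$ and the heads of $2m$ paths, and a circuit alternating between $Y$ and the tails of the other $3m$ paths. Join the two components by a doubled edge. Thus $\opt\le3(15m+2)$.

\emph{The trees.} We use two types of spanning trees of a block. Both contain all path edges and cost $15m-1$.

In type 1, each head has one edge to $X$, and each vertex of $X$ receives at least one. This leaves $2m$ components outside $Y$. We connect them by $m-1$ vertices of $Y$ of degree $3$ and one of degree $2$. The other vertices of $Y$ are leaves. Give weight $\frac1{2m}$ to the cut around each proper subpath that contains a head. Give weight $1$ to the cuts around the $3m-1$ vertices of $Y$ that have odd degree in the block. This is a packing of $T_S$-cuts of value $8m-1$.

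In type 2, each vertex of $X$ is a leaf. One tail has edges to all $3m$ vertices of $Y$, and each other tail has one edge to $Y$. Since $m$ is odd, the cut around a proper subpath that contains a tail has an even number of tree edges. Give weight $\frac1{2m}$ to each such cut, and weight $1$ to the cuts around the vertices of $X$. This is a packing of $T_S$-cuts of value $7m$.

Choose one block uniformly at random for type 2, and use type 1 in the other two. Within each block, apply uniformly random permutations of the paths, of $X$ and of $Y$ to its tree. The expected numbers of tree edges of a block at $X$ and at $Y$ are
\[
\tfrac23\cdot5m+\tfrac13\cdot2m=4m\qquad\text{and}\qquad\tfrac23(5m-1)+\tfrac13(8m-1)=6m-1.
\]
The corresponding totals of $x^*$ are $4m$ and $6m$. By symmetry, $x^*\ge\sum_Sp_S\chi^S$. Every tree $S$ in the support satisfies
\[
c(S)+\tau(S)\ \ge\ 3(15m-1)+2(8m-1)+7m\ =\ 68m-5.
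\]

\emph{Deleting lonely edges.} Every narrow cut contains a path edge of $S$, so only path edges can be lonely. Take a $T$-tour that contains all non-lonely edges of $S$, and expand its other edges into shortest paths of $G$. The result is connected, so it misses at most one edge of each of the $15m$ paths. Adding two copies of each missing path edge costs at most $15$. It yields a $T$-tour that contains $S$ and therefore costs at least $c(S)+\tau(S)$. So the original tour costs at least $68m-20$, whereas $\opt\le45m+6$.
\end{proof}

\section{Discussion}

The approximation ratio of best-of-many Christofides lies between $\frac{37}{24}$ and $\frac85$. For layered distributions it lies between $\frac{23}{15}$ and $1.566$. Both lower bounds exceed the guarantee $1.5273$ for the algorithm of Seb\H{o} and van Zuylen. So no sharper analysis of the earlier algorithms can match what lonely edge deletion achieves for paths. The loss is caused by the rounding alone, since the LP value in Theorem~\ref{main} is arbitrarily close to $\opt$.

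Our results are lower bounds for specific algorithms and improve no approximation guarantee. They concern the worst distribution that an algorithm admits, so they do not rule out a reassembling step that enforces other properties. They also do not apply to lonely edge deletion for paths. The exact ratios remain open, as does the existence of a $\frac32$-approximation algorithm for $T$-tours. By Theorem~\ref{ttours}, an algorithm of the present kind can achieve this only by choosing its LP solution or its trees more carefully, or by removing edges that are not lonely.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item An, H.-C., Kleinberg, R., and Shmoys, D.B. [2015]: Improving Christofides' algorithm for the $s$-$t$ path TSP. Journal of the ACM 62, Article 34.
\item Carr, R., and Vempala, S. [2004]: On the Held-Karp relaxation for the asymmetric and symmetric traveling salesman problems. Mathematical Programming 100, 569--587.
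\item Cheriyan, J., Friggstad, Z., and Gao, Z. [2015]: Approximating minimum-cost connected $T$-joins. Algorithmica 72, 126--147.
\item Christofides, N. [1976]: Worst-case analysis of a new heuristic for the travelling salesman problem. Technical Report 388, Carnegie Mellon University.
\item Gottschalk, C., and Vygen, J. [2018]: Better $s$-$t$-tours by Gao trees. Mathematical Programming 172, 191--207.
\item Hoogeveen, J.A. [1991]: Analysis of Christofides' heuristic: some paths are more difficult than cycles. Operations Research Letters 10, 291--295.
\item Jin, B., Klein, N., and Williamson, D.P. [2024]: A lower bound for the max entropy algorithm for TSP. Proceedings of IPCO 2024.
\item Karlin, A.R., Klein, N., and Oveis Gharan, S. [2021]: A (slightly) improved approximation algorithm for metric TSP. Proceedings of STOC 2021, 32--45.
\item Seb\H{o}, A. [2013]: Eight-fifth approximation for the path TSP. Proceedings of IPCO 2013, 362--374.
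\item Seb\H{o}, A., and van Zuylen, A. [2019]: The salesman's improved paths through forests. Journal of the ACM 66, Article 28.
\item Traub, V. [2020]: Improving on best-of-many-Christofides for $T$-tours. Operations Research Letters 48, 798--804.
\item Traub, V., and Vygen, J. [2019a]: Approaching $\frac32$ for the $s$-$t$-path TSP. Journal of the ACM 66, Article 14.
\item Traub, V., and Vygen, J. [2019b]: An improved upper bound on the integrality ratio for the $s$-$t$-path TSP. Operations Research Letters 47, 225--228.
\item Traub, V., Vygen, J., and Zenklusen, R. [2022]: Reducing path TSP to TSP. SIAM Journal on Computing 51.
\item Vygen, J. [2016]: Reassembling trees for the traveling salesman. SIAM Journal on Discrete Mathematics 30, 875--894.
\item Zenklusen, R. [2019]: A 1.5-approximation for path TSP. Proceedings of SODA 2019, 1539--1549.
\item Zhong, X. [2020]: Slightly improved upper bound on the integrality ratio for the $s$-$t$ path TSP. Operations Research Letters 48, 627--629.
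\end{list}}

\end{document}
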